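# Unlocked Chains of Solid Shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hinged dissections exist, and can be moved without collision, in every dimension $d\ge3$. If finitely many polyhedra with connected interiors can be cut into the same pieces, then a single chain of simplices, hinged along $(d-2)$-faces, moves continuously from each of them to each other one without overlapping itself. In three dimensions, such a chain exists exactly when the volumes and the Dehn invariants agree. Previously, a general collision-free construction was known only in the plane. The construction known in three dimensions guarantees only the end positions. Our main tool is an accordion of slender adornments, which fills a small socket completely and can be drawn out of it to any prescribed length.

## 1 Introduction

This paper concerns the problem of cutting a solid into pieces, joining the pieces by hinges, and swinging them into the shape of another solid. Without hinges, the problem is classical. Two polygons can be cut into the same pieces when they have the same area. By the theorems of Dehn [Deh01] and Sydler [Syd65], two polyhedra in space can be so cut exactly when they have the same volume and Dehn invariant. With hinges, only special constructions were known for about a century [Fre02]. Then Abbott, Abel, Charlton, Demaine, Demaine, and Kominers [AAC+12] proved that any finite set of polygons of equal area has a common hinged dissection, which moreover moves without collision.

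That motion rests on two planar results. First, a chain of segments can be straightened by an *expansive* motion, one in which no distance decreases [CDR03]. Second, Connelly et al. [CDD+10] showed that certain shapes attached to the segments, their *slender adornments*, are carried along by any expansive motion without overlapping. Together with an extension to self-touching chains [ADG09], this reduces the planar motion problem to cutting the pieces until they are slender.

What happens in space? Abbott et al. also showed that polyhedra with equal volumes and Dehn invariants have a common edge-hinged dissection. That theorem comes with no guarantee that the pieces can get from one position to another without passing through each other. The same is true of the earlier hinged dissections of polycubes and related solids [DDLS05]. In dimension four and higher, we know of no general result even about the end positions. The planar argument has no direct counterpart, because a chain of segments in space can lock [CJ98, BDD+01].

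We show that neither hinges nor collisions are an obstruction in any dimension. For $d\ge3$, polyhedra with connected interiors that have a common dissection have one that is a chain of simplices and moves without collision (Theorem 11). The polyhedra may be knotted or have cavities.

We take from [CDD+10] the idea of moving a simple base structure and letting the shapes ride on it. We apply it on two levels. On the small scale, a zigzag adorned with obtuse triangles opens by an expansive motion. This gives a bar of adjustable length, built from rigid pieces and hinges, that leaves no empty space when closed. On the large scale, such bars supply the expansive motion that space otherwise lacks, namely dilation. The pieces of the dissection ride on a growing tree of bars until they are negligible compared with it. A tree whose bars can change length is then easy to untangle. The same adjustable bars let us construct the hinged dissection in the first place, so we do not need the three-dimensional theorem of [AAC+12].

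**Motivation.** A hinged dissection is useful as a mechanism only if it moves. This is the requirement in reconfigurable robotics, where one wants a single string of modules that can take many shapes [DDLS05]. Particular hinged solids that do move are familiar as toys and continue to be studied [Fre02, Akl26]. Our result shows, for example, that for every $k$ one chain of tetrahedra can be folded without collision into every polycube made of $k$ cubes.

**Outline.** Section 2 fixes the model. Section 3 builds the accordion. Section 4 uses it to construct hinged dissections in every dimension, and Section 5 uses it to make them move. Section 6 converts the result into a chain of simplices and states the main theorem. Section 7 lists some remaining questions.

## 2 Hinged Figures

Throughout, $d\ge3$. A *polytope* is a convex polytope of dimension $d$, and a *polyhedron* is a finite union of polytopes. A *cell* is a convex polytope of dimension $d-2$, so for $d=3$ it is a segment. Two polytopes *overlap* if their interiors meet. All rigid motions preserve orientation.

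### 2.1 Configurations and Motions

A *hinged figure* consists of finitely many polytopes, its *pieces*, and finitely many *hinges*. A hinge isometrically identifies a cell in the boundary of one piece with a cell in the boundary of another. The graph of pieces and hinges must be connected. The figure is a *tree* if this graph is a tree, and a *chain* if it is a path.

A *configuration* places each piece by a rigid motion so that identified points coincide. Two hinged pieces have one relative degree of freedom, the *hinge angle* of rotation about the affine hull of their cell. A configuration in which no two pieces overlap *forms* the union of its pieces. A *motion* is a continuous path of nonoverlapping configurations. As in [CDD+10], pieces may touch and slide.

A hinged figure *refines* another if it is obtained by cutting up the old pieces, and each of its hinges lies within one old piece or within one old hinge. Every configuration of the old figure is then a configuration of the new one. Shrinking a hinge to a smaller cell is a refinement, and so is passing to a spanning tree.

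We sometimes treat a polyhedron with connected interior as one piece. This means that we cut it into polytopes, join them into a tree by hinges in its interior, and move them together. Any hinge on its boundary is shrunk until it lies on one of these polytopes.

### 2.2 Dissections

Polyhedra $P_1,\dots,P_n$ have a *common dissection* if there are polytopes $A_1,\dots,A_N$ and rigid motions $g_i^r$ such that, for each $r$, the polytopes $g_i^rA_i$ do not overlap and have union $P_r$. By overlaying cuts, it suffices that each $P_r$ have a common dissection with $P_1$. Allowing reflections gives the same relation [Dup01, Chapter 2].

**Theorem 1** ([Deh01, Syd65]). *Two polyhedra in $\mathbb R^3$ have a common dissection if and only if they have the same volume and the same Dehn invariant.*

## 3 Slender Accordions

### 3.1 Slender Adornments

An *adornment* is a planar shape with a distinguished chord, its *base*. It is *slender* if the distances to the two ends of the base vary monotonically along each of the two boundary arcs. For example, a triangle is slender when the angle opposite its base is obtuse.

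**Theorem 2** ([CDD+10, Theorem 3]). *Let nonoverlapping slender adornments have bases that form a polygonal chain. If that chain undergoes a continuous expansive motion, the adornments remain nonoverlapping.*

Our accordion is an instance of this theorem. It must also open inside a socket that it fills completely, which takes some care. A rectangular slat between parallel walls, for instance, pushes a corner into a wall as soon as it turns.

### 3.2 The Accordion

Let $W=\{(x,y):|y|\le x\}$, and let $m\ge2$ be even. The points
$$z_k=\Bigl(1+\frac km\Bigr)\bigl(1,(-1)^{k+1}\bigr),\qquad k=-1,0,\dots,m,$$
zigzag between the two walls of $W$. For $1\le k\le m$, let $T_k$ be the triangle with base $z_{k-1}z_k$ and apex $z_{k-2}$. The walls are perpendicular, so the apex angle is obtuse and $T_k$ is slender. Hinge $T_k$ to $T_{k+1}$ at $z_k$. We call this planar chain the *accordion*.

For $0\le k\le m$, let $f_k$ be the linear function with $f_k(z_{k-1})=f_k(z_k)=1$. It is positive on $W\setminus\{0\}$. Moreover, $f_k(z_l)\ge1$ for $l\ge k-1$, and $f_k(z_l)\le1$ for $l\le k$. Define the *socket*
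$$S=W\cap\{f_0\ge1\}\cap\{|y|\le4\}.$$
It is convex, and translation to the right maps it into itself. The triangles tile $S\cap\{f_m\le1\}$.

**Lemma 3.** *The accordion has a continuous family of configurations, indexed by $u\in[0,m]$ and starting at this tiling, with the following properties.*

1. *The base vertex $z_0$ is fixed, and the base vertex $z_m$ moves to $z_m+(u,0)$.*
2. *Every point $p=(x,y)$ of the accordion lies in $S$ and satisfies $x\le2+u$ and $f_m(p-(u,0))\le1$.*
3. *For $u>0$, two triangles meet only at a common hinge. The accordion meets the lines $f_0(p)=1$ and $f_m(p-(u,0))=1$ only at its first and last base vertex, respectively.*

*Proof.* Put $c_k=2+(2k-1)/m$. Keep $z_0$ fixed, and for $t\in[0,1]$ let the base vector of $T_k$ be
$$b_k(t)=\Bigl(\sqrt{m^{-2}+2c_kt-t^2},\ (-1)^{k+1}(c_k-t)\Bigr).$$
Its length is constant, and $b_k(0)=z_k-z_{k-1}$. Write $z_k(t)$ for the moving base vertices and $p_k(t)$ for the moving apex of $T_k$. Even base vertices keep their height, and odd ones descend by $t$.

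This motion is expansive. Writing $b_k(t)=(x_k,y_k)$, we have $x_k\dot x_k=|y_k|$. If $(X,Y)$ is a sum of consecutive base vectors, then $X\dot X\ge\sum|y_k|\ge|Y|$, while $|\dot Y|\le1$. By Theorem 2, the triangles never overlap. To control the walls and obtain strict separation, we follow the vertices directly.

For $t>0$, the following three vectors lie in $W\setminus\{0\}$:

- (a) $b_k(t)-b_k(0)$;
- (b) $\bigl(p_k(t)-z_{k-1}(t)\bigr)-\bigl(p_k(0)-z_{k-1}(0)\bigr)$;
- (c) $z_k(t)-p_k(t)$.

In (a), the second coordinate is $\pm t$. The first is at least $t$, because $c_k\ge t+1/m$.

For (b) and (c), suppose that $k$ is odd; the even case is the mirror image. The triangle $T_k$ has turned clockwise through an angle $\varphi\in(0^\circ,90^\circ)$. Its side from $z_{k-1}$ to the apex starts with direction $90^\circ+\eta$, where $0^\circ<\eta<45^\circ$. So the vector (b) has direction $\eta-\varphi/2$. Its side from the apex to $z_k$ starts with direction $45^\circ$. So the vector (c) has direction $45^\circ-\varphi$. Both directions lie between $-45^\circ$ and $45^\circ$.

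Since $m$ is even, $z_m(t)=z_m+(u(t),0)$. The function $u(t)$ is strictly increasing, and $u(1)\ge m$ by (a). We may therefore use $u\in[0,m]$ as the parameter. This gives property 1.

Now fix $k$ and $t>0$. Let $p$ be a vertex of one of $T_{k+1},\dots,T_m$, other than the base vertex $z_k$. By (a) and (b), the vector $p(t)-z_k(t)$ differs from its initial value by an element of $W\setminus\{0\}$. Hence
$$f_k(p(t))>f_k(z_k(t)).$$
In the same way, (a) gives $f_k(z_l(t))<f_k(z_k(t))$ for $0\le l<k$. By (c), this strict inequality also holds for the apexes of $T_1,\dots,T_k$. So a level line of $f_k$ separates the first $k$ triangles from the rest and meets the accordion only at $z_k(t)$. This proves property 3 and the inequalities for $f_0$ and $f_m$.

Finally, (a) and (b) show that each vertex is displaced by a vector in $W$, so it stays in $W$. The base vertices satisfy $|y|\le2$ and $x\le2+u$. The apex $p_k(t)$ is at distance $2\sqrt2/m\le\sqrt2$ from $z_k(t)$, and by (c) it lies to the left of $z_k(t)$. This completes property 2. ∎

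### 3.3 Rods

To use the accordion in $\mathbb R^d$, we scale it by a small $\tau>0$ and take its product with $[-\tau,\tau]^{d-2}$. We call this *thickening*. Triangles become polytopes and hinge points become cells.

For $2\le j\le d$, define the cell
$$K_j=\{x:\ x_1=x_j=0,\ |x_l|\le\tau\text{ for all other }l\}.$$
A *turn of type $j$* is a rotation in the coordinate plane spanned by $e_1$ and $e_j$. It fixes $K_j$ pointwise.

**Lemma 4.** *Let $j\ne j'$, and let $6\tau<\ell_0$ and $2\ell_0\le\ell_1$. There is a chain, called a rod, that has the following configuration for every $\ell\in[2\ell_0,\ell_1]$. The first piece does not depend on $\ell$ and contains $K_j$. The last piece depends on $\ell$ only through translation by $\ell e_1$ and contains $K_{j'}+\ell e_1$. Distinct pieces meet only in hinges. All points of the rod satisfy*
$$0\le x_1\le\ell,\qquad |x_l|\le4\tau\ \ (l\ge2),\qquad |x_j|\le\frac{\tau}{\ell_0}x_1,\qquad |x_{j'}|\le\ell-x_1. \tag{1}$$

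*Proof.* Add two triangles to the planar accordion. The first has vertices $(0,0),z_{-1},z_0$, is hinged at $z_0$, and stays fixed. The second has vertices $z_{m-1},z_m,(6,0)$, is hinged at $z_m$, and is translated by $(u,0)$. By Lemma 3, for $u>0$ the pieces meet only at hinges and satisfy $|y|\le\min\{x,\,4,\,6+u-x\}$.

Place this chain in the $(x_1,x_{j'})$-plane, thicken it, and translate it by $\ell_0e_1$. Choose $u$ so that $\ell_0+\tau(6+u)=\ell$. Then $u>0$, and $u\le m$ if we take $m\ge\ell_1/\tau$. Prepend the convex hull of $K_j$ and $K_{j'}+\ell_0e_1$, which has dimension $d$ because $j\ne j'$. This piece satisfies (1). The others do too, since on them $x_1\ge\ell_0$ and $|x_j|\le\tau$. ∎

## 4 Hinged Dissections Exist in Every Dimension

We start from an unhinged common dissection and thread one long chain through all its pieces. The chain takes a different route in each polyhedron, and spare chains fill the routes not in use. Letting one chain fill the channel vacated by another is a device from [AAC+12]. With rods, a single shape of chain fits all the channels.

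### 4.1 Framed Paths

A *frame* is an element of $SO(d)$. A *framed arc* is a smooth embedded unit-speed arc $\gamma$ with a continuous family of frames $F$ such that $Fe_1=\gamma'$. A *framed polygonal path* has one frame on each edge, taking $e_1$ to the direction of that edge. We require that each frame be the preceding one multiplied on the right by a turn. The type of that turn is the *type* of the vertex between the two edges.

We use the following case of the Chow–Rashevskii theorem [Mon02, Chapter 2]. For every $\eta>0$, the finite products of turns whose absolute angles sum to less than $\eta$ form a neighborhood of the identity in $SO(d)$. The theorem applies because the infinitesimal turns and their commutators span the Lie algebra of $SO(d)$.

**Lemma 5.** *Let $(\gamma,F)$ be a framed arc whose tangents span $\mathbb R^d$, and let $\delta>0$. There is a framed polygonal path $\tilde\gamma$ on the same parameter interval, with the same endpoints and end frames, such that $|\tilde\gamma'-\gamma'|\le\delta$ and every turn has angle at most $\delta$.*

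*Proof.* Fix a small $\eta>0$. Partition the parameter interval so finely that $F$ varies by less than $\eta$ on each part $[t_i,t_{i+1}]$, and $F(t_i)^{-1}F(t_{i+1})$ is a product of turns of total angle less than $\eta$. Subdivide each part and apply these turns one at a time. This gives a step function $\tilde F$ with the required end values and $\|\tilde F-F\|\le2\eta$.

Put $\nu=\tilde Fe_1$. Start $\tilde\gamma$ where $\gamma$ starts, and let $\tilde\gamma'=(1+\langle w,\nu\rangle)\nu$ for a constant vector $w$. The two paths end at the same point exactly when
$$\Bigl(\int\nu\nu^{\mathsf T}\Bigr)w=\int(\gamma'-\nu).$$
As $\eta\to0$, the matrix tends to $\int\gamma'\gamma'^{\mathsf T}$, which is positive definite. So there is a solution $w=O(\eta)$, and any small enough $\eta$ will do. ∎

### 4.2 Threading the Pieces

**Theorem 6.** *Let $P_1,\dots,P_n\subset\mathbb R^d$ be polyhedra with connected interiors and a common dissection. Then one hinged figure has configurations forming each of them.*

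*Proof.* Let the dissection be given by $A_1,\dots,A_N$ and $g_i^r$. Call $i$ and $i'$ *neighbors in $P_r$* if $g_i^rA_i\cap g_{i'}^rA_{i'}$ has dimension $d-1$. The neighbor graph is connected because the interior of $P_r$ is.

*Step 1: itineraries.* For each $r$ and $k$, take a walk in this graph from $k$ to $k+1$ (modulo $N$) that visits every index. By repeating terms, make every index occur exactly $M$ times, where $M$ is the same for all $r$ and $k$. Concatenate the walks for $k=1,\dots,N$. We obtain cyclic sequences $w^r(s)$ of a common length such that:

- consecutive terms of $w^r$ are equal or are neighbors in $P_r$;
- every index occurs exactly $NM$ times in each $w^r$;
- for each $k$ there is a position $s_k$ with $w^r(s_k)=k$ for all $r$.

*Step 2: ports and hubs.* For each pair $(r,s)$, choose a *port*, consisting of a point of $P_r$ and a frame $G$. Write $i=w^r(s-1)$ and $i'=w^r(s)$. If $i\ne i'$, the point lies in the relative interior of $g_i^rA_i\cap g_{i'}^rA_{i'}$, and $Ge_1$ is the outward normal of $g_i^rA_i$ there. If $i=i'$, the point is interior to $g_i^rA_i$ and $G$ is arbitrary.

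The port gives one *target* to $A_i$ and one to $A_{i'}$. The first is the point with frame $G$. The second is the same point with frame $GR$, where $R$ is the half-turn of type 2. Each target is pulled back to its polytope by the inverse of the corresponding rigid motion. We choose the points so that two targets on one polytope have the same location only if they come from the same port.

In each $A_i$, choose one more interior point, the *hub*. Join it to each target by a framed arc that ends with the target's frame. The initial frame of each arc is a turn of type 2, with a different angle for each arc. Since $d\ge3$, general position lets us take the arcs to be embedded, with tangents spanning $\mathbb R^d$. Apart from their endpoints, they are disjoint and lie in the interior of $A_i$. Both end frames can be prescribed because $SO(d-1)$ is connected.

*Step 3: slots.* Apply Lemma 5 to every arc. A point at arclength $\sigma$ from the nearer end of its arc moves by at most $\delta\sigma$. Its distance from the other arcs and from $\partial A_i$ is at least a constant times $\sigma$. Each arc is also bi-Lipschitz. So for small $\delta$, the polygonal paths are again embedded, and are disjoint and interior apart from their endpoints.

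A vertex with turning angle zero can be inserted anywhere and given any type. We can therefore arrange that all paths, in all the $A_i$, have the same number of edges and the same sequence of vertex types,
$$2,3,\dots,d,\ 2,3,\dots,d,\ \dots,\ 2,$$
where both endpoints are counted as type 2. Choose $\ell_0$ and $\ell_1$ so that all edge lengths lie in $[2\ell_0,\ell_1]$.

Using its frame, place along each edge the rod of Lemma 4 for the types of its two ends. A turn of type $j$ fixes $K_j$, so consecutive rods are hinged to each other. Every path now carries a configuration of one and the same chain, which we call the *arm*. We call these configurations *slots*.

For small $\tau$, the inequalities (1) give the following.

- Rods on disjoint edges are disjoint.
- Rods on edges with a common endpoint lie in wedges that meet only in a flat of dimension $d-2$. At a hub, these are narrow wedges about distinct directions. At an inner vertex, they are a narrow wedge and a right-angled wedge about nearly opposite directions. At an interior port, they are two opposite right-angled wedges.
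- All rods lie in $A_i$. Only a rod ending at a boundary port meets $\partial A_i$, and it does so in dimension $d-2$.

Thus the pieces of the slots in $A_i$ meet each other, and meet $\partial A_i$, in sets of dimension at most $d-2$.

*Step 4: bodies.* Let $B_i$ be the closure of the part of $A_i$ outside the slots. Cut $B_i$ into polytopes, and hinge any two that share a cell. We claim that the result is connected.

Let $X$ be a piece of a slot. By Step 3, $\partial X\subset B_i$. So the polytopes of $B_i$ that meet $X$ in dimension $d-1$ cover $\partial X$. The sphere $\partial X$ is not separated by a polyhedral set of dimension $d-3$, so these polytopes are connected to one another by hinges.

Now join the interiors of any two polytopes of $B_i$ by a generic segment. It passes from piece to piece through contacts of dimension $d-1$, and so never directly from one slot piece to another. Each slot piece on its way can be bypassed by the preceding paragraph. This proves the claim.

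*Step 5: assembly.* For each position $s$, take two copies $\alpha_s$ and $\beta_s$ of the arm. Hinge $\alpha_s$ to $\beta_s$ at their port ends, and $\beta_s$ to $\alpha_{s+1}$ at their hub ends. In both cases the cells are identified by the identity of $K_2$. Hinge $B_k$, along a subcell of the copy of $K_2$ at its hub, to the hub end of $\beta_{s_k}$. Hinge it in the same way to $2(n-1)NM$ spare copies of the arm. The resulting figure is connected.

To form $P_r$, place each $B_i$, with its slots, by $g_i^r$. Put $\alpha_s$ and $\beta_s$ in the two slots that end at the port $(r,s)$, belonging to $A_{w^r(s-1)}$ and $A_{w^r(s)}$ respectively. This uses $2NM$ of the $2nNM$ slots of each $A_i$. Fill the others with the spare arms of $B_i$.

The two slots at a port place $K_2$ in the same way, and so do all slots at one hub. The arms $\beta_s$ and $\alpha_{s+1}$ start at the same hub, and $\beta_{s_k}$ starts at the hub of $A_k$. Hence all hinges are respected, and the pieces tile $P_r$. ∎

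## 5 Telescoping Unlocks Every Tree

The figure of Theorem 6 need not move at all. We now show that any hinged tree can be cut further so that it moves between prescribed configurations.

### 5.1 Telescoping a Piece

**Lemma 7.** *Let $A$ be a polytope, $a$ an interior point, and $q_h$ finitely many distinct boundary points. Put $v_h=q_h-a$, and let $\Lambda\ge1$. Then $A$ can be cut into a hinged tree consisting of a core and, for each $h$, an accordion joining the core to a tip. The tip is a neighborhood of $q_h$ in $A$.*

*For all factors $\lambda_h\in[1,\Lambda]$, this tree has a nonoverlapping configuration with the core fixed and tip $h$ translated by $(\lambda_h-1)v_h$. It depends continuously on the factors and is the original one when they all equal 1. The core, accordion $h$, and tip $h$ lie in the sleeve*
$$A+[0,\lambda_h-1]\,v_h.$$

*Proof.* For each $h$, use orthonormal coordinates with origin at the midpoint of $aq_h$ and with $e_1$ along $v_h$. Let $Z_h=\tau S\times[-\tau,\tau]^{d-2}$ be the thickened socket. The vectors $v_h$ have distinct directions. So for small $\tau$, the sets $Z_h$ are disjoint, and each box $[-4\tau,4\tau]^d$ lies in the interior of $A$.

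The core is the closure of $A\setminus\bigcup_hZ_h$. The thickened accordion fills $Z_h\cap\{f_m\le\tau\}$, where $f_m$ is applied to $(x_1,x_2)$. The tip is the polytope $A\cap Z_h\cap\{f_m\ge\tau\}$. Hinge the accordion to the core at its first base vertex, and to the tip at its last.

Take $m\ge\Lambda|v_h|/\tau$, and open the accordion to $u=(\lambda_h-1)|v_h|/\tau$. By Lemma 3, it stays in $Z_h$ and behind the translated tip, which also stays in $Z_h$. So nothing overlaps. The accordion lies in $[-4\tau,4\tau]^d+[0,\lambda_h-1]v_h$, and hence in the interior of the sleeve.

It remains to check that the core has connected interior. Fix a small ball about $a$ that lies in $A$ and misses the sockets. Surround each ray from $a$ through $q_h$ by a round tube of radius $O(\tau)$ that contains $Z_h$ in its interior. For small $\tau$, these tubes are disjoint outside the ball.

From an interior point of the core, walk straight toward $a$ until reaching the ball or a tube. On reaching tube $h$, continue in the direction $-v_h$ to the ball. This second leg avoids $Z_h$, since translation along $v_h$ maps $Z_h$ into itself. For small $\tau$, it also stays in the interior of $A$. Indeed, near $q_h$ the polytope agrees with its tangent cone, which contains the direction $-v_h$, and the rest of the segment $aq_h$ is interior. ∎

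### 5.2 Skeletons

Fix a hinged tree with at least one hinge, and nonoverlapping configurations $C_1,\dots,C_n$. Choose an interior point $a$ of each piece $A$, and a point $q_h$ in the relative interior of each hinge $h$. Cells have positive dimension, so we can choose the $q_h$ to be distinct in every $C_r$.

The tangent cone of $A$ at $q_h$ is a convex *wedge* about the affine hull of the hinge, possibly a half-space. Call a hinge angle *admissible* if the wedges of the two pieces do not overlap. The admissible angles form a closed arc, possibly a point. Each $C_r$ has admissible angles, since near $q_h$ the pieces agree with their wedges.

The segments $aq_h$ are the *bars* of a tree, which plays the role of the base. A *skeleton* is a drawing of this tree in which each bar is scaled by its own positive factor and each hinge has an admissible angle. The bars of one piece keep their directions relative to that piece. The factors and angles determine the skeleton up to a rigid motion.

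Each $C_r$ gives a skeleton with all factors equal to 1. This skeleton is embedded, since the $q_h$ are distinct and the rest of each bar is interior to its piece.

**Lemma 8.** *The skeletons of $C_1,\dots,C_n$ are joined by a continuous path of embedded skeletons.*

*Proof.* Two bars of one piece have distinct directions. Two bars at a hinge point into the interiors of nonoverlapping wedges. By compactness, there is $\theta\in(0,\pi/2]$ such that adjacent bars make an angle of at least $\theta$ in every skeleton. Below, $c$ and $C$ are positive constants independent of $\varepsilon\le1/2$.

Root the tree at one of the points $a$, and give the bars at the root depth 1. Call a skeleton *tapered* if every bar of depth $k$ has factor $\varepsilon^k$.

We first show that every tapered skeleton is embedded when $\varepsilon$ is small. Let $b$ be a bar of depth $k$. Its proper descendants lie within $C\varepsilon^{k+1}$ of its far end. That end is at distance at least $c\varepsilon^k\sin\theta$ from the parent and the siblings of $b$. So the proper descendants of $b$ avoid its parent, its siblings, and the descendants of its siblings. Every pair of nonadjacent bars is covered by one of these cases. In particular, any two tapered skeletons are joined by turning the hinges through admissible angles and moving the whole rigidly.

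It remains to taper the skeleton of $C_r$. For $k$ running from the greatest depth down to 1, multiply the factors of all bars of depth at least $k$ by a number $s$ that decreases from 1 to $\varepsilon$. At the end, the skeleton is tapered.

During stage $k$, the bars of smaller depth are in their original positions, and each bar $b$ of depth $k$ is an initial part of its original segment. The bar $b$ and its descendants form a scaled copy of part of a tapered skeleton, so they are embedded. Its proper descendants lie within $C\varepsilon s$ of its far end. Every other original bar of depth at most $k$ is disjoint from the original $b$ or meets it only at its near end. So the far end of $b$ is at distance at least $cs$ from all those bars. For $2C\varepsilon<c$, no two nonadjacent bars meet. ∎

### 5.3 The Motion

The first phase below is based on the well-known fact that convex bodies stay apart when a reference point in each is moved by a common dilation; see [Daw84]. The accordions allow this motion while the bodies remain attached.

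**Theorem 9.** *Let $C_1,\dots,C_n$ be nonoverlapping configurations of a hinged tree in $\mathbb R^d$. The tree has a refinement, again a tree, with a motion that passes through all of them.*

*Proof.* The case of one piece is trivial. Otherwise, let $D$ be the largest diameter of a piece, and take the path of Lemma 8. By compactness, there is $\lambda_0\ge1$ such that, after the whole path is scaled by $\lambda_0$, every factor is at least 1 and nonadjacent bars are always more than $2D$ apart. Let $\Lambda$ be the largest factor that then occurs. Apply Lemma 7 to every piece, and shrink each old hinge to a cell about $q_h$ that lies in both tips.

*Dilation.* Start at $C_r$. Give every bar the same factor $\lambda$, increasing from 1 to $\lambda_0$, and translate the core of each piece $A$ by $(\lambda-1)a$. Both tips at hinge $h$ are then translated by
$$(\lambda-1)a+(\lambda-1)(q_h-a)=(\lambda-1)q_h,$$
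so the hinge is respected. By Lemma 7 and convexity, all parts of $A$ lie in
$$(\lambda-1)a+A+(\lambda-1)(A-a)=\lambda A.$$
The polytopes $\lambda A$ form a dilated copy of $C_r$, so they do not overlap. Hence this is a motion.

*Following the skeleton.* Now follow the scaled path of skeletons. Each skeleton determines a configuration of the refined tree. Parts of the same old piece do not overlap, by Lemma 7. Parts of different old pieces lie in the sleeves of two bars, and there are two cases.

*Case 1: the bars are not adjacent.* Each sleeve lies within distance $D$ of its bar, so the two sleeves are disjoint.

*Case 2: the bars meet at a hinge $h$.* The wedge of $A$ at $q_h$ contains $A$ and is mapped into itself by translation along $-v_h$. After translation by $(\lambda_h-1)v_h$, it therefore contains the whole sleeve. The hinge angle is admissible, so the two wedges do not overlap, and neither do the sleeves.

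On reaching the scaled skeleton of the next configuration, run its dilation backward. Repeating this procedure visits every $C_r$. ∎

The hinges do not pass through one another during this motion either. We may shrink the old hinges into small disjoint balls about the points $q_h$. These points move apart during dilation, and stay far apart afterward if $\lambda_0$ is large. Each new hinge lies in the interior of a sleeve, so it touches no part of another old piece. Within one old piece, the hinges inside the core can be chosen disjoint. The remaining ones are kept apart by Lemma 3 and the disjointness of the sockets.

## 6 From Trees to Chains

We finish by walking around the tree, a familiar technique for hinged dissections [Epp01, AAC+12]. The new pieces will move rigidly with the old ones.

**Lemma 10.** *Every hinged tree has a refinement that is a chain of simplices, in which each hinge lies in a $(d-2)$-face of both simplices that it joins.*

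*Proof.* Shrink the hinges until those on any one piece are disjoint. Triangulate the boundary of each piece $A$ so that its hinges are subcomplexes, and fix an interior point $a$. For each $(d-1)$-simplex $E$ of this triangulation, let $c_E$ be its barycenter and $m_E$ the midpoint of $ac_E$. For each $(d-2)$-face $Q$ of $E$, take the two simplices
$$\operatorname{conv}(Q,a,m_E)\qquad\text{and}\qquad\operatorname{conv}(Q,m_E,c_E).$$
Together, these simplices tile $A$. Two with the same $Q$ share the face $Q$. Two with the same $E$ and different faces $Q,Q'$ share the $(d-2)$-face $\operatorname{conv}(Q\cap Q',m_E)$.

Form a graph whose vertices are the simplices $E$, with two parallel edges for each $Q$ joining the two simplices that contain it. The simplices of our tiling correspond to its half-edges. The graph is connected and has even degrees, so it has an Euler circuit. This circuit arranges the tiling in a hinged cycle that has a hinge at every $Q$.

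For each old hinge, choose faces $Q$ and $Q'$ within it, one from each of its two pieces, that meet in a cell. Remove one hinge at $Q$, between $\sigma_1$ and $\sigma_2$, and one at $Q'$, between $\sigma_1'$ and $\sigma_2'$. Then hinge $\sigma_1$ to $\sigma_1'$ and $\sigma_2$ to $\sigma_2'$ along disjoint subcells of $Q\cap Q'$. Different old hinges use different faces. The old figure is a tree, so each exchange merges two distinct cycles. One cycle remains at the end, and deleting a hinge makes it a chain. ∎

**Theorem 11.** *Let $d\ge3$, and let $P_1,\dots,P_n\subset\mathbb R^d$ be polyhedra with connected interiors. They have a common dissection if and only if there is a chain of simplices, hinged along $(d-2)$-faces, with a collision-free motion that forms each of them in turn.*

*Proof.* The pieces of such a chain are a common dissection. Conversely, take the figure of Theorem 6 and pass to a spanning tree. Theorem 9 gives a refinement with the required motion. Lemma 10 refines it to a chain, which inherits that motion. ∎

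**Corollary 12.** *Finitely many polyhedra in $\mathbb R^3$ with connected interiors can be formed by a collision-free motion of one edge-hinged chain of tetrahedra if and only if they have equal volumes and equal Dehn invariants.*

*Proof.* Combine Theorems 1 and 11. ∎

**Corollary 13.** *For all $d\ge3$ and $k\ge1$, one chain of simplices moves without collision through all face-connected polycubes made of $k$ unit cubes in $\mathbb R^d$.*

*Proof.* There are finitely many such polycubes up to translation, and the $k$ cubes are a common dissection. ∎

## 7 Conclusion

Hinged congruence with collision-free motion is the same relation as scissors congruence, for polyhedra with connected interiors in any dimension $d\ge3$. The proof starts from an arbitrary common dissection, so it needs no knowledge of the invariants in higher dimensions.

We have made no attempt to economize. Tapering a skeleton uses ratios of lengths that are exponential in the depth of the tree, and both the number of pieces and the room needed for the motion grow accordingly. In the plane, [AAC+12] obtains a pseudopolynomial number of pieces for a fixed number of polygons. Is there a comparable bound in space, in terms of a given unhinged dissection? Can the motion be confined to a ball whose radius is a constant multiple of the diameters of the polyhedra?

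Finally, our hinges rotate about cells on the boundaries of the pieces. Frederickson [Fre02] also considers twist hinges, whose axes are perpendicular to the surface of contact. Our accordion cannot be built from these, and we do not know whether the corresponding theorem holds.
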